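\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{thm}{Theorem}
\numberwithin{equation}{section}

\begin{document}
\title{The Local Limits of Littlewood Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all limit laws of polynomials with $N$ coefficients $\pm1$, observed at
scale $1/N$ near a random point of the unit circle. The only constraints are
stationarity, symmetry under conjugation, and Parseval's formula. As applications we
prescribe the distribution over the shifts of the squared autocorrelation coefficients,
and the local statistics of the zeros. We also show that the least maximum of
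$|\sum_{n\le N}\pm\cos nt|$ is $(\kappa+o(1))\sqrt{N/2}$, where $\kappa<1.348$ is the
same constant as for arbitrary phases.
\end{abstract}

\maketitle

{\small \textbf{\textit{Keywords --- }} Littlewood polynomials, Rudin-Shapiro
polynomials, autocorrelation coefficients, trigonometric polynomials, stationary
processes}

\section{Introduction}

A Littlewood polynomial of length $N$ has the form $P(z)=\sum_{n=0}^{N-1}\pm z^n$.
Its autocorrelation coefficients $a_k$ are defined by
\[
|P(z)|^2=\sum_{|k|<N}a_kz^k,\qquad |z|=1 .
\]
The classical examples are due to Shapiro \cite{Sha} and Rudin \cite{Ru}. They have
length $N=2^n$ and satisfy $|P|\le\sqrt{2N}$ on the unit circle. Allouche, Choi, Denise,
Erd\'elyi and Saffari \cite{ACDES} showed that their largest $|a_k|$, $k\ne0$, grows with
exponent $0.73028\cdots$, and applied this to the oscillation of $|P|$; see also
\cite{KL}. Rodgers \cite{Ro} proved that $P/\sqrt{2N}$ becomes uniformly distributed in
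the unit disc, settling conjectures of Saffari and Montgomery.

Other families have other laws. Random signs give Gaussian values \cite{SZ}. Klurman,
Lamzouri and Munsch \cite{KLM} described the Fekete polynomials by a limiting random
process. After the work of Kahane \cite{Ka} on unimodular coefficients and of Balister,
Bollob\'as, Morris, Sahasrabudhe and Tiba \cite{BBMST} on signs, OpenAI \cite{O1,O2}
recently showed that $|P|/\sqrt N$ can tend to $1$.

We ask which laws are possible at all. Write $e(t)=e^{2\pi it}$ and $\T=\R/\Z$. To a
polynomial $P$ of length $N$ we attach the random entire function
\[
X_P(\xi):=N^{-1/2}P\bigl(e(\theta+\xi/N)\bigr),\qquad \theta \text{ uniform on }\T .
\]
Convergence in law refers to the topology of locally uniform convergence. Put
$X^*(\xi):=\overline{X(-\bar\xi)}$. A random entire function $X$ is \emph{admissible} if
\begin{enumerate}
\item[(a)] $X(\cdot+t)$ has the law of $X$ for every real $t$;
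\item[(b)] $X^*$ has the law of $X$;
\item[(c)] $\E X(\xi)\overline{X(0)}=\int_0^1e(\tau\xi)f(\tau)\,d\tau$ for real $\xi$,
where $0\le f\le1$.
\end{enumerate}
We call $f$ the spectral density. We call $X$ \emph{full} if $f=1$ almost everywhere,
that is, if $\E|X(0)|^2=1$.

Our main result is the following.

\begin{thm}\label{thm1}
\begin{enumerate}
\item[(i)] If Littlewood polynomials $P$ have lengths tending to infinity and $X_P$
converges in law, then the limit is admissible.
\item[(ii)] For every admissible $X$ there are Littlewood polynomials $P_N$, one of each
length $N$, such that $X_{P_N}\to X$ in law.
\item[(iii)] If $X$ is full and $X(0)$ lies almost surely in a closed convex set
$\Omega\subset\C$, then in {\rm(ii)} we can also have
\[
\max_{|z|=1}\operatorname{dist}\bigl(N^{-1/2}P_N(z),\,\Omega\bigr)\to0 .
\]
\end{enumerate}
\end{thm}

Part (i) remains true for random complex coefficients of mean square at most $1$ whose
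joint law is invariant under conjugation (Lemma \ref{nec}). At this scale, therefore,
restricting the coefficients to $\pm1$ costs nothing.

For example, let $\varphi,\tau$ be independent and uniform on $[0,1]$. The choice
$X(\xi)=e(\varphi+\tau\xi)$, with $\Omega$ the unit disc, is the main theorem of
\cite{O1}. Multiplying this $X$ by an independent amplitude shows that every probability
measure on $[0,\infty)$ with mean at most $1$ is a limit law of $|P|^2/N$.

We give three further applications. The first says that the squared autocorrelation
coefficients can be spread over the shifts in a prescribed way, within the Rudin-Shapiro
bound.

\begin{cor}\label{cor1}
Let $\sigma$ be a positive measure on $[0,1)$ with $\int d\sigma(t)/(1-t)\le1/4$. There
are Littlewood polynomials $P_N$ of every length with
$\max_{|z|=1}|P_N(z)|\le(\sqrt2+o(1))\sqrt N$ and
\[
\frac1{N^2}\sum_{k=1}^{N-1}a_k^2\,\delta_{k/N}\to\sigma\qquad\text{weakly.}
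\]
\end{cor}

The second concerns real trigonometric polynomials. Erd\H{o}s \cite{Er} proved that the
maximum of $|\sum_{n=1}^N\cos(nt+\varphi_n)|$ is at least $(1+c)\sqrt{N/2}$ for an
absolute $c>0$, and Erd\'elyi \cite{E} obtained the constant $\sqrt{4/3}$. Real parts of
ultraflat polynomials achieve the constant $\sqrt2$. This is not optimal, and signs do as
well as arbitrary phases.

\begin{cor}\label{cor2}
The two quantities
\[
\min_{\pm}\,\max_t\Bigl|\sum_{n=1}^N\pm\cos nt\Bigr|
\qquad\text{and}\qquad
\min_{\varphi_n\in\R}\,\max_t\Bigl|\sum_{n=1}^N\cos(nt+\varphi_n)\Bigr|
\]
are both $(\kappa+o(1))\sqrt{N/2}$, where $\kappa$ is the infimum of
$\sqrt2\,\|\re X(0)\|_\infty$ over all full admissible $X$. Moreover
\[
\sqrt{4/3}\le\kappa\le\sqrt{198/109}=1.3477\cdots .
\]
\end{cor}

For the third, call the zeros of $X_P$, counted with multiplicity, the \emph{local zero
process} of $P$. We give point configurations in $\C$ the vague topology.

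\begin{cor}\label{cor3}
Let $Q_1,Q_2,\dots$ be nonzero random polynomials of given lengths, whose laws are
invariant under conjugation of the coefficients. If their local zero processes converge
in law, then the limit is also that of the local zero processes of some Littlewood
polynomials $P_N$. In particular, the sine process and the Poisson process of intensity
$1$ on $\R$ both occur.
\end{cor}

\section{Constraints on the local limits}

For a random polynomial, $\theta$ is always taken independent of the coefficients.

\begin{lem}\label{nec}
Consider random polynomials $Q=\sum_{n<N}c_nz^n$ with $\E|c_n|^2\le1$, whose laws are
invariant under conjugation of the coefficients. The laws of the $X_Q$ are tight, and
every limit of them as $N\to\infty$ is admissible.
\end{lem}

\begin{proof}
Parseval's formula gives $\E|X_Q(\xi)|^2\le e^{4\pi|\operatorname{Im}\xi|}$. Tightness
follows from the mean value inequality and Montel's theorem. Properties (a) and (b) hold
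for each $X_Q$, hence for any limit $X$. For finitely many real $\xi_m$ and complex $w_m$,
Fatou's lemma and Parseval's formula give
\[
\E\Bigl|\sum_m w_mX(\xi_m)\Bigr|^2
\le\int_0^1\Bigl|\sum_m w_me(\tau\xi_m)\Bigr|^2d\tau .
\]
So the spectral measure of $X$ is dominated by Lebesgue measure on $[0,1]$, which is (c).
\end{proof}

This proves Theorem \ref{thm1}(i). By tightness, in (ii) it is enough to prove convergence
of the joint laws at finitely many rational $\xi$.

If $X$ is admissible, the spectral measures of $X$, of $\overline X$ and of the constant
$1$ are mutually singular. These processes are therefore orthogonal, so that
\begin{equation}\label{orth}
\E X(\xi)=0,\qquad \E X(\xi)X(\xi')=0\qquad(\xi,\xi'\in\R).
\end{equation}

\section{Polynomials with a given local limit}

In \cite{O1}, one bounded function on a torus is built by the recursion
$p\mapsto p+\frac12(1-p^2)\cos2\pi y$. It is sampled along quadratic phases, so that its
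Fourier modes occupy disjoint arcs, and then rounded to signs. We follow this outline. We
also borrow the device of adjusting one mode with a linear form that vanishes on that mode
alone. The construction in \cite{O1} controls only the modulus of $P$, and at each point
of the circle only one short block of coefficients contributes. We need many distant
blocks to contribute at the same point, with prescribed amplitudes and phases.

The argument runs as follows. We approximate $X$ by $A(e(t+\xi/J))$, where
$A=\sum_{j\le J}\alpha_jz^j$ is a random real polynomial (Lemma \ref{model}). We then
make $P/\sqrt N$ close to $A(U^q)$, where $U$ is a rapidly turning unimodular function.
For this, the coefficients are cut into blocks indexed by integers $x$ (Lemma
\ref{bases}), and block $x$ contributes a multiple of $U^x$ (Lemma \ref{sample}). So the
blocks $q,2q,\dots,Jq$ must move together, and each must still end up close to $\pm1$. A
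direct vector version of the recursion stalls as soon as one coordinate approaches
$\pm1$. Lemma \ref{cube} overcomes this with shifts that make the coupled coordinates
independent at every step.

We quote two lemmas from \cite{O1}. The first is the signed interval packing lemma of
\cite[Section 3]{O1}, which rests on \cite{PS}. The second is the rounding lemma of
\cite[Section 2]{O1}, which rests on \cite{Sp,LM}.

\begin{lem}\label{pack}
Let $a_1,\dots,a_r\in\Z^m\setminus\{0\}$, $r\ge2$, be pairwise nonparallel, and let
$w_i>0$ satisfy $2\sum w_i<1$. There are $H\ge1$ and $\theta_1,\dots,\theta_H\in\T^m$ such
that the $2rH$ closed arcs with centres $\pm a_i\cdot\theta_h$ and lengths $w_i/H$ are
pairwise disjoint.
\end{lem}

\begin{lem}\label{round}
Let $c_0,\dots,c_{N-1}\in[-1,1]$ and $\mu=\frac12\sum(1-|c_n|)$. There is a Littlewood
polynomial $P$ of length $N$ with
\[
\max_{|z|=1}\Bigl|P(z)-\sum c_nz^n\Bigr|\le C\Bigl(1+\sqrt{\mu\log(80N/\mu)}\Bigr).
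\]
Here $C$ is absolute, and the square root is read as $0$ if $\mu=0$.
\end{lem}

From now on $0<\eps<1/10$. We first replace $X$ by a polynomial.

\begin{lem}\label{model}
Let $X$ and $\Omega$ be as in Theorem {\rm\ref{thm1}(iii)}, and let $\Xi\subset\R$ be
finite. There are $J\ge2$ and a random real polynomial
$A(z)=\sum_{\eps^{-2}<j\le J}\alpha_jz^j$, taking finitely many values, such that
\begin{enumerate}
\item[(1)] $\E\alpha_j^2\le1/J$ for all $j$;
\item[(2)] $A(z)$ is within $\eps$ of $\Omega$ for $|z|=1$;
\item[(3)] for $t$ uniform on $\T$ and independent of $A$, some copy $\widetilde X$ of $X$
satisfies $\|A(e(t+\xi/J))-\widetilde X(\xi)\|_2\le\eps$ for all $\xi\in\Xi$.
\end{enumerate}
\end{lem}

\begin{proof}
By (b) we may assume $\Omega=\overline\Omega$, and $0\in\Omega$ by \eqref{orth}. Convolve
$1_{[0,1/2]}$ with an even nonnegative Schwartz function of integral $1$ whose Fourier
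transform has compact support. This gives a Schwartz function $\chi$ with
\[
0\le\chi\le1,\qquad \int\chi=\tfrac12,\qquad
\sum_{m\in\Z}\bigl(\chi(t+m)+\chi(-t-m)\bigr)=1 .
\]
We may arrange that $8\int_0^{1/2}(1-\chi)^2<\eps^2/4$. Let $\widehat\chi$ vanish outside
$(-R,R)$, where $R>\eps^{-2}$ is an integer. For a large integer $M$ and real $\xi$, put
\[
Y(\xi)=\sum_{m\in\Z}
\Bigl(\chi(\xi/M+m)X(\xi+mM)+\chi(-\xi/M-m)X^*(\xi+mM)\Bigr).
\]
This function has period $M$. It is a convex combination of values of $X$ and $X^*$, so it
takes values in $\Omega$. Its Fourier coefficients are
\[
\beta_j=\frac2M\re\int_\R\chi(\xi/M)X(\xi)e(-j\xi/M)\,d\xi .
\]
By (c) and \eqref{orth},
\[
\E\beta_j^2=2\int_0^1|\widehat\chi(j-M\tau)|^2d\tau\le\frac2M\int\chi^2\le\frac1M ,
\]
and $\beta_j=0$ unless $-R<j<J:=M+R$.

Take $t$ uniform on $[-\frac12,\frac12]$ and independent of $X$. Let
$\widetilde X=X(Mt+\cdot)$ if $t>0$, and $\widetilde X=X^*(Mt+\cdot)$ otherwise. This is a
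copy of $X$, and for fixed $\xi$, as $M\to\infty$,
\[
\|Y(Mt+\xi)-\widetilde X(\xi)\|_2^2\le8\int_0^{1/2}(1-\chi)^2+o(1).
\]
The sum $S=\sum_{|j|\le R}|\beta_j|$ tends to $0$ in $L^2$. Define
\[
A(z)=(M/J)^{1/2}\,1_{\{S\le\eps\}}\sum_{R<j\le J}\beta_jz^j .
\]
Then (1) and (2) hold. The variables $|Y(\xi)|^2$ are uniformly integrable, since each is
bounded by a convex combination of copies of $|X(0)|^2$. Hence
$\|A(e(t+\xi/J))-Y(Mt+\xi)\|_2\to0$, and for large $M$ we have (3) with strict inequality.
Finally, replace $A$ by its conditional expectation on a sufficiently fine finite
$\sigma$-algebra. This preserves (1), (2) and (3).
\end{proof}

The blocks will be dilates of the intervals $[x,(1+\eta)x)$, where $x=jq$. Any two must be
equal or disjoint. The next lemma, a form of Rokhlin's tower construction, supplies almost
as many values of $q$ as there is room for.

\begin{lem}\label{bases}
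Given $J\ge2$, there are $\eta\in(0,\eps)$ with $1/\eta$ an integer, a positive integer
$Q$, and a set $\mathcal B$ of integers in $[e^{-\eps}Q,Q]$, such that
\[
|\mathcal B|\ge(1-\eps)\eps/\eta ,
\]
and any two elements $x<x'$ of $\{jq:1\le j\le J,\ q\in\mathcal B\}$ satisfy
$x'\ge(1+\eta)x$.
\end{lem}

\begin{proof}
Let $\lambda=(\log p)_{p\le J}\in\R^d$, where $p$ runs over the primes. Write
$\log j=\lambda\cdot w(j)$ with $w(j)\in\Z^d\cap[0,J]^d$, and fix an integer $S>5dJ/\eps$.
By Dirichlet's theorem there is a sequence $h\to0^+$ along which
\[
\lambda=hm+\delta,\qquad m\in\Z^d,\quad|\delta|=o(h).
\]
The coordinates of $\lambda$ are rationally independent. So any fixed nonzero integer
vector is eventually not orthogonal to $m$, and by Weyl's criterion the circle
$\{\beta m:\beta\in\T\}$ equidistributes in $\T^d$. Choose $\beta_1,\dots,\beta_d\in\T$
such that $\beta_im$ is within $o(1)$ of $1/S$ times the $i$-th unit vector.

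With $\varphi_i$ uniform on $\T$, define $\nu:\Z\to\Z^d$ by
$\nu_i(n)=\lfloor S\{\beta_in+\varphi_i\}\rfloor$. Call $n$ good if
\[
\nu(n+m\cdot w)=\nu(n)+w\qquad\text{for all }w\in\Z^d\cap[-J,J]^d .
\]
This holds if every $S\{\beta_in+\varphi_i\}$ lies in $[J,S-J]$ and is not within $o(1)$
of an integer. So each $n$ is good with probability at least $1-2dJ/S-o(1)$. We can
therefore fix the $\varphi_i$ so that at least $(1-\eps/2)\eps/h$ of the integers in
$(1-\eps/h,-1)$ are good. For these $n$ put
\[
q_n=\exp(hn+\delta\cdot\nu(n))\in(e^{-\eps},1).
\]
The $q_n$ are distinct, and
\[
\log(jq_n)=h\bigl(n+m\cdot w(j)\bigr)+\delta\cdot\bigl(\nu(n)+w(j)\bigr).
\]
The second term is $o(h)$. If the first terms agree for $(j,n)$ and $(j',n')$, then so do
the second terms, because $n$ is good. Thus two of these logarithms are either equal or at
least $h-o(h)$ apart.

Take $\eta\sim(1-\eps/4)h$ with $1/\eta$ an integer. For small $h$ we have the required
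count, and the required separation holds strictly. Multiply the $q_n$ in each coset of
$\mathbb Q^*$ by a common factor close to $1$, so as to make them rational. This keeps all
equalities and strict inequalities. It remains to clear denominators.
\end{proof}

We now construct the coupled functions. A \emph{ray} $\rho$ consists of a weight
$\pi_\rho>0$, a positive integer $q_\rho$, and real numbers
$a_{\rho,1},\dots,a_{\rho,J}$. For a finite family of rays, let
$\mathcal C=\{jq_\rho:1\le j\le J\}$, with $\rho$ running over the family.

\begin{lem}\label{cube}
Suppose that $\sum_\rho\pi_\rho=1$ and that
\begin{equation}\label{load}
\sum_{(\rho,j):\,jq_\rho=x}\pi_\rho a_{\rho,j}^2\le1\qquad(x\in\mathcal C).
\end{equation}
Then there are $D$, disjoint finite symmetric sets $K_\rho\subset\Z^D\setminus\{0\}$,
nonzero real numbers $\gamma_k=\gamma_{-k}$ and unimodular numbers $\zeta_k$ with the
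following properties.
\begin{enumerate}
\item[(1)] For each $x\in\mathcal C$, the function
\[
F_x(y)=\sum_{(\rho,j):\,jq_\rho=x}a_{\rho,j}
\sum_{k\in K_\rho}\gamma_k\zeta_k^{\,j}e(k\cdot y)
\]
maps $\T^D$ into $[-1,1]$.
\item[(2)] $(1-\eps)\pi_\rho\le\sum_{k\in K_\rho}\gamma_k^2<\pi_\rho$.
\item[(3)] For each $k\in K:=\bigcup K_\rho$, the last nonzero coordinate is $\pm1$, and
$k_2+\dots+k_D$ is odd.
\end{enumerate}
\end{lem}

\begin{proof}
We work in $R$ rounds. Each round uses one ray, and each ray is used $L$ times, where $L$
is large. Put
\[
g=\frac{1-\eps/2}{L},\qquad d_0=0,\qquad s_r=2d_{r-1}+1,\qquad d_r=d_{r-1}+2Js_r ,
\]
and let $H$ be much larger than $d:=d_R$. Take independent uniform variables
$z_{r,h}\in\T$ for $1\le r\le R$ and $d\le h\le H-d$. We build functions $u_{x,i}$ of
these variables, for $x\in\mathcal C$ and $|i|\le H$, starting from $0$.

Suppose round $r$ uses the ray $\rho$, and write $q=q_\rho$. From the current functions
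form, for each $h$,
\[
V_{r,h}=\prod_{j=1}^J\prod_{\pm}\bigl(1-u_{jq,\,\pm h+js_r}^2\bigr),
\]
and define $\kappa_{r,h}>0$ by $\frac12\kappa_{r,h}^2\E V_{r,h}^2=g\pi_\rho$. Then, for
all $j$, $h$ and both signs,
\begin{equation}\label{step}
\text{add}\quad a_{\rho,j}\,\kappa_{r,h}V_{r,h}\cos2\pi z_{r,h}
\quad\text{to}\quad u_{jq,\,\pm h+js_r}.
\end{equation}
Each function is changed at most once in a round.

We check by induction that the $\kappa_{r,h}$ exist and that $|u_{x,i}|\le1$. The
increments are orthogonal, so \eqref{load} gives $\E u_{x,i}^2\le gL=1-\eps/2$ at all
times. After round $r$, the function $u_{x,i}$ involves only variables $z_{r',h'}$ with
$r'\le r$ and $\bigl|h'-|i|\bigr|\le d_r$; this is immediate from \eqref{step}. The $2J$
numbers $h\pm js_r$ are more than $2d_{r-1}$ apart. Hence the factors of $V_{r,h}$ are
\emph{independent}, and
\[
\E V_{r,h}^2\ge(\eps/2)^{4J},\qquad \kappa_{r,h}^2\le2g\,(2/\eps)^{4J}.
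\]
If $L$ is large, then $|a_{\rho,j}|\kappa_{r,h}\le\frac12$ throughout. The increment of a
function $u$ is then at most $\frac12(1-u^2)\le1-|u|$ in absolute value. This completes
the induction.

Two symmetries also follow by induction. Every $u_{x,i}$ is even in each variable, and it
changes sign when all the variables are shifted by $\frac12$. So $V_{r,h}$ has real even
Fourier coefficients, supported on vectors with even coordinate sum.

Now cut $\T$ into the $H'=2H+1$ arcs $I_i$ of length $1/H'$ centred at $i/H'$. For
$y_1\in I_i$, put $G_x(y_1,z)=u_{x,i}(z)$, using the final functions. List the variables
with $y_1$ first and the $z_{r,h}$ in order of rounds. The pair $(r,h)$ contributes to
$G_{jq}$ the term
\[
a_{\rho,j}\,\Phi_{r,h}(y_1-js_r/H',\,z),\qquad
\Phi_{r,h}=\kappa_{r,h}1_{I_h\cup I_{-h}}(y_1)\,V_{r,h}(z)\cos2\pi z_{r,h}.
\]
The Fourier coefficients $\gamma_k$ of $\Phi_{r,h}$ are real and even. Their frequencies
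satisfy (3), with the last nonzero coordinate at $z_{r,h}$, so different pairs $(r,h)$
have disjoint spectra. The shift in $y_1$ multiplies $\gamma_k$ by $\zeta_k^{\,j}$, where
$\zeta_k=e(-k_1s_r/H')$. Also $\|\Phi_{r,h}\|_2^2=2g\pi_\rho/H'$. The sum of $\gamma_k^2$
over the rounds that use $\rho$ is therefore
\[
(1-\eps/2)\,\pi_\rho\,\frac{2(H-2d+1)}{2H+1}.
\]
Let $F_x$ be a Fej\'er mean of $G_x$ in $y_1$, of the same high order for all $x$. This
keeps the values in $[-1,1]$, leaves finitely many frequencies, and multiplies each
$\gamma_k$ by a factor in $[0,1]$. For large $H$ and large order we obtain (2).
\end{proof}

By (3), two vectors of $K$ are parallel only if they are equal or opposite.

To sample the $F_x$ we need the standard stationary phase estimate (compare
\cite[Section 2]{BB} and \cite[Section 4]{O1}).

\begin{lem}\label{chirp}
Fix $\chi\in C_c^\infty(-\frac12,\frac12)$ and a real $\beta$ with $0<|\beta|<1$. As
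$L\to\infty$, uniformly for $|s|\le\frac12$,
\[
\sum_{m\in\Z}\chi\Bigl(\frac mL\Bigr)e\Bigl(\frac{\beta m^2}{2L}+ms\Bigr)
=\sqrt{\frac L{|\beta|}}\left(e\Bigl(\frac{\sgn\beta}8-\frac{Ls^2}{2\beta}\Bigr)
\chi\Bigl(-\frac s\beta\Bigr)+o(1)\right).
\]
\end{lem}

\begin{proof}
Poisson summation and the Fresnel integral show that the left side equals
\[
\sqrt{L/|\beta|}\,\sum_{n\in\Z}
e\Bigl(\frac{\sgn\beta}8-\frac{L(s-n)^2}{2\beta}\Bigr)
\chi_L\Bigl(\frac{n-s}\beta\Bigr),
\]
where $\widehat{\chi_L}(u)=\widehat\chi(u)e(-u^2/(2L\beta))$. As $\chi_L\to\chi$ in the
Schwartz space, replacing $\chi_L$ by $\chi$ changes the sum over $n$ by $o(1)$, uniformly
in $s$. Then only the term $n=0$ survives.
\end{proof}

The point of the next lemma is that the phase contributed by block $x$ is exactly the
$x$-th power of a function that does not depend on $x$.

\begin{lem}\label{sample}
Let $\mathcal C$, $K$ and $\gamma_k$ be as in Lemma {\rm\ref{cube}}, and let $1/\eta$ be a
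positive integer. There are a positive integer $\Lambda$, disjoint finite unions of arcs
$E_k\subset\T$ $(k\in K)$, and a function $g:\T\to[0,1]$, with
\[
(1-\eps)\gamma_k^2\le|E_k|\le\gamma_k^2,\qquad \int_{E_k}g^2\ge(1-\eps)|E_k| ,
\]
such that the following holds. For each multiple $T$ of $\Lambda$ there are a unimodular
function $U$ on $\bigcup E_k$, points $y_{x,n}\in\T^D$ and numbers $\chi_{x,n}\in[0,1]$
for which, as $T\to\infty$,
\begin{equation}\label{block}
\frac1{\sqrt{x\eta T}}\sum_{xT\le n<(1+\eta)xT}\chi_{x,n}\,e(k\cdot y_{x,n}+n\theta)
=\frac{\sgn\gamma_k}{\sqrt{|E_k|}}\,1_{E_k}(\theta)g(\theta)U(\theta)^x+o(1)
\end{equation}
uniformly in $\theta\in\T$, $x\in\mathcal C$ and $k\in K$. Moreover $U^m\to0$ weakly for
each integer $m\ne0$.
\end{lem}

\begin{proof}
Write $K=\{\pm k^1,\dots,\pm k^r\}$. We may assume that $r$ is even. Otherwise add a new
coordinate, and adjoin its unit vector and the opposite vector with a coefficient so small
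that still $\sum\gamma_k^2<1$.

Choose $v,\ell_1,\dots,\ell_r\in\Z^D$ such that $v\cdot k^i\ne0$ for all $i$, and
$\ell_l\cdot k^i=0$ exactly when $l=i$. This is possible because the $k^i$ are pairwise
nonparallel. Let $y^*=(0,\frac18,\dots,\frac18)$. By Lemma \ref{cube}(3), the number
\[
\varsigma_i=e\bigl(k^i\cdot y^*+\tfrac18\sgn(v\cdot k^i)\bigr)
\]
is a fourth root of unity.

\smallskip
\emph{The primes.} For an odd prime $p$ let $\iota_p=1$ if $p\equiv1\pmod4$, and
$\iota_p=\sqrt{-1}$ otherwise. We choose distinct primes
$p_l\equiv\pm1\pmod{8\prod_{x\in\mathcal C}x}$, dividing none of the nonzero numbers
$v\cdot k^i$ and $\ell_{l'}\cdot k^i$, and integers $\nu_l$ prime to $p_l$, such that
\begin{equation}\label{phase}
\varsigma_i\prod_{l\ne i}\iota_{p_l}
\left(\frac{\nu_l\,\ell_l\cdot k^i}{p_l}\right)=\sgn\gamma_{k^i}\qquad(1\le i\le r).
\end{equation}
To see that this can be done, note that the map $(t_l)\mapsto(\sum_{l\ne i}t_l)_i$ is
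invertible on $\mathbb F_2^r$, as $r$ is even. So we can first choose the residue classes
$\pm1$ to make all the left sides real. After choosing primes in these classes, we fix the
signs by taking each $\nu_l$ to be a residue or a nonresidue.

By the prime number theorem in arithmetic progressions, we may take
$p_i\sim t\,|v\cdot k^i|/\gamma_{k^i}^2$ with $t$ large. By quadratic reciprocity, every
$x\in\mathcal C$ is a nonzero square modulo every $p_l$. Put $\Pi=\prod p_l$ and
\[
c=(1-\eps/2)\,t/\Pi,\qquad w_i=c\,|v\cdot k^i| .
\]
Fix $t$ so large that
\begin{equation}\label{width}
(1-\eps)\gamma_{k^i}^2\le(\Pi/p_i)\,w_i\le\gamma_{k^i}^2 .
\end{equation}

\smallskip
\emph{The arcs.} Let $b=(b_1,\dots,b_r)$ run over $\prod_l\Z/p_l\Z$. Consider the integer
linear forms
\[
k^i\cdot\Bigl(\omega+\sum_l\omega_{l,b_l}\ell_l\Bigr)
\]
in the variables $\omega\in\R^D$ and $\omega_{l,j}\in\R$, $j\in\Z/p_l\Z$. Such a form does
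not depend on $b_i$. For each $i$ there are exactly $\Pi/p_i$ of them, and all these forms
are pairwise nonparallel. Give those of index $i$ the width $w_i$. By \eqref{width}, Lemma
\ref{pack} applies and yields $H$ points. Lift the $h$-th point to real coordinates and
put
\[
\omega_{h,b}=\frac1\Pi\Bigl(\omega+\sum_l\omega_{l,b_l}\ell_l\Bigr),\qquad
\beta_0=\frac c{\Pi H},\qquad \beta_k=\beta_0\,v\cdot k .
\]
For $k=\pm k^i$, let $E_k$ be the union of the arcs of length $|\beta_k|=w_i/(\Pi H)$ with
centres
\begin{equation}\label{arcs}
-k\cdot\omega_{h,b}-a,\qquad
a\in\Bigl(\frac{b_i\,v\cdot k}{p_i}+\frac{p_i}\Pi\Z\Bigr)\big/\Z ,
\end{equation}
taken over all $h$, $b$ and $a$.

These arcs, for all $k$ together, are pairwise disjoint. Indeed, multiplication by $\Pi$
maps each of them onto an arc supplied by Lemma \ref{pack}. Two of them with the same
image have the same $k$, $h$ and $b_l$ $(l\ne i)$, hence the same $k\cdot\omega_{h,b}$.
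Their values of $a$ are then distinct elements of $\Pi^{-1}\Z/\Z$, and
$|\beta_k|<1/\Pi$. It follows that
\[
|E_k|=H\,\Pi\,(\Pi/p_i)\,|\beta_k|=(\Pi/p_i)\,w_i ,
\]
which has the required size.

Fix a smooth $\chi:\R\to[0,1]$, compactly supported in $(-\frac12,\frac12)$, with
$\int\chi^2\ge1-\eps$. On the arc \eqref{arcs}, let $s=\theta+k\cdot\omega_{h,b}+a$,
reduced to $[-\frac12,\frac12]$, and set $g=\chi(-s/\beta_k)$. Set $g=0$ elsewhere.

\smallskip
\emph{The samples.} Let $\Lambda=2\Pi H/\eta$, so that $B=\eta T/(\Pi H)$ is an even
integer. Cut $[T,(1+\eta)T)$ into intervals of length $B$, indexed by $(h,b)$, with
midpoints $t_{h,b}$. Every integer $n$ in $[xT,(1+\eta)xT)$ is uniquely of the form
$xt_{h,b}+m$ with $-xB/2\le m<xB/2$. With $\bar x$ an inverse of $x$ modulo $\Pi$, put
$\chi_{x,n}=\chi(m/(xB))$ and
\[
y_{x,n}=y^*+m\,\omega_{h,b}+\frac{\beta_0m^2}{2xB}\,v
+\sum_l\frac{\bar x\nu_lm^2\,\ell_l+b_lm\,v}{p_l}.
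\]

Let $k=k^i$. The sum over $l$ contributes to $e(k\cdot y_{x,n})$ a periodic function of
$m$. Its factor with $l=i$ is the single character $e(mb_i\,v\cdot k/p_i)$. To the other
factors we apply Gauss's formula
\[
\frac1p\sum_{m\bmod p}e\Bigl(\frac{um^2+u'm}p\Bigr)
=\frac{\iota_p}{\sqrt p}\Bigl(\frac up\Bigr)e\Bigl(-\frac{\overline{4u}\,u'^2}p\Bigr),
\qquad u=\bar x\nu_l\,\ell_l\cdot k,\quad p=p_l .
\]
Here the Legendre symbol does not depend on $x$, and the last factor is the $x$-th power
of a root of unity that does not depend on $x$. So the periodic function equals
\[
\sqrt{p_i/\Pi}\;\prod_{l\ne i}\iota_{p_l}\left(\frac{\nu_l\,\ell_l\cdot k}{p_l}\right)
\sum_a\varpi_a^{\,x}\,e(am),
\]
where $a$ runs over the coset in \eqref{arcs}, and the roots of unity $\varpi_a$ are
independent of $x$ and $T$.

Apply Lemma \ref{chirp} with $L=xB$ to each of the finitely many terms $(h,b,a)$. The main
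term is supported on the arc \eqref{arcs}. By \eqref{phase} it equals
\[
\sgn(\gamma_k)\sqrt{\frac{xB\,p_i}{|\beta_k|\,\Pi}}\;g(\theta)U(\theta)^x,\qquad
U(\theta):=\varpi_a\,e\Bigl(t_{h,b}\theta-\frac{Bs^2}{2\beta_k}\Bigr).
\]
The square root is $\sqrt{x\eta T/|E_k|}$, which proves \eqref{block} for $k=k^i$. For
$k=-k^i$, conjugate, replace $\theta$ by $-\theta$, and set
$U(-\theta)=\overline{U(\theta)}$.

On each arc, the phase of $U$ is a constant plus $B$ times a fixed quadratic polynomial in
$\theta$. The weak convergence follows from van der Corput's lemma.
\end{proof}

\medskip
\noindent{\bf Proof of Theorem \ref{thm1}(ii) and (iii).}
First let $X$ be full, taking $\Omega=\C$ if no set is prescribed. Fix $\eps$ and a finite
set $\Xi\subset\R$ containing $0$. Take $A$ and $J$ from Lemma \ref{model}, and then
$\eta$, $Q$ and $\mathcal B$ from Lemma \ref{bases}. Below, the implied constants depend
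only on $\Xi$.

For each value $A_\rho=\sum\alpha_jz^j$ of $A$ and each $q\in\mathcal B$, form a ray
$\rho$ with
\[
\pi_\rho=\frac{\mathbb P(A=A_\rho)}{|\mathcal B|},\qquad q_\rho=q,\qquad
a_{\rho,j}=(1-3\eps)\,\alpha_j\sqrt{\frac{JQ}{\eta jq}} .
\]
For a given $x$, the indices $j$ that contribute to \eqref{load} exceed $\eps^{-2}$ and
lie in $[x/Q,e^\eps x/Q]$. Their reciprocals sum to at most $\eps+\eps^2$. Since
$J\E\alpha_j^2\le1$, the left side of \eqref{load} is at most
\[
(1-3\eps)^2\,\frac{e^\eps(\eps+\eps^2)}{\eta|\mathcal B|}
\le(1-3\eps)^2e^\eps\,\frac{1+\eps}{1-\eps}\le1 .
\]
So we may apply Lemma \ref{cube}, and then Lemma \ref{sample}. All these data now stay
fixed while $N\to\infty$.

Let $T$ be the largest multiple of $\Lambda$ with $(1+\eta)JQT\le N$. By Lemma
\ref{bases}, the blocks $[xT,(1+\eta)xT)$, $x\in\mathcal C$, are disjoint subsets of
$[0,N)$. Define $c_n=\chi_{x,n}F_x(y_{x,n})$ on block $x$, and $c_n=0$ outside the blocks.
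Then $c_n\in[-1,1]$. Put
\[
Z(\theta,\xi)=N^{-1/2}\sum_{x\in\mathcal C}e(xT\xi/N)
\sum_{n\text{ in block }x}c_ne(n\theta).
\]
Each block has length at most $\eta N$, so Parseval's formula gives
\begin{equation}\label{freeze}
\Bigl\|Z(\cdot,\xi)-N^{-1/2}\sum_nc_ne\bigl(n(\cdot+\xi/N)\bigr)\Bigr\|_2
\le2\pi\eps|\xi| .
\end{equation}

We evaluate $Z$ by Lemma \ref{cube}(1) and \eqref{block}. Off $\bigcup E_k$ we get
$Z=o(1)$. For $\theta\in E_k$, $k\in K_\rho$ and $q=q_\rho$, only the mode $k$
contributes, through the blocks $x=jq$. Since $JQT/N\to1/(1+\eta)$, we obtain, uniformly
in $\theta$ and for $\xi\in\Xi$,
\begin{equation}\label{main}
Z(\theta,\xi)=G(\theta)\,
A_\rho\bigl(\zeta_kU(\theta)^q\,e(\lambda_\rho\xi/J)\bigr)+o(1),
\end{equation}
where
\[
G=\frac{1-3\eps}{\sqrt{1+\eta}}\,\frac{|\gamma_k|}{\sqrt{|E_k|}}\,g\in[0,1],\qquad
\lambda_\rho=\frac q{(1+\eta)Q}=1+O(\eps).
\]
As $0\in\Omega$, Lemma \ref{model}(2) shows that $Z(\theta,0)$ is within $\eps+o(1)$ of
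$\Omega$ for every $\theta$.

The set $\bigcup_{k\in K_\rho}E_k$ has measure at most $\pi_\rho$, and the integral of
$G^2$ over it is $(1-O(\eps))\pi_\rho$. Put $G=0$ off $\bigcup E_k$, and share out that
remaining set among the rays so that each $\rho$ owns measure exactly $\pi_\rho$. Now
$\rho$ is a function of the random point $\theta$, the polynomial $A_\rho$ has the law of
$A$, and
\[
\E\bigl[(1-G)^2\mid\rho\bigr]\le\E\bigl[1-G^2\mid\rho\bigr]=O(\eps).
\]
Since the nonzero powers of $U$ tend weakly to $0$, \eqref{main} shows that
$(Z(\theta,\xi))_{\xi\in\Xi}$ converges in law to
\[
W(\xi)=G(\theta)\,A_\rho\bigl(e(t+\lambda_\rho\xi/J)\bigr),
\]
where $t$ is uniform on $\T$ and independent of $\theta$. Integrating first in $t$, and
using $\E\sum\alpha_j^2\le1$, we find
\begin{equation}\label{close}
\|W(\xi)-A_\rho(e(t+\xi/J))\|_2=O(\sqrt\eps)\qquad(\xi\in\Xi).
\end{equation}

By \eqref{main}, $Z$ is bounded as $N\to\infty$. Since $X$ is full, \eqref{close} and
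Lemma \ref{model}(3) now give
\[
\frac1N\sum_nc_n^2=\|Z(\cdot,0)\|_2^2\to\|W(0)\|_2^2\ge1-O(\sqrt\eps).
\]
Hence $\sum(1-|c_n|)\le\sum(1-c_n^2)=O(\sqrt\eps N)$ for large $N$. Lemma \ref{round}
yields a Littlewood polynomial $P$ of length $N$ within $O(\eps^{1/5}\sqrt N)$ of
$\sum c_nz^n$ on the whole unit circle.

For every large $N$, then, $P/\sqrt N$ stays within $O(\eps^{1/5})$ of $\Omega$. By
\eqref{freeze}, \eqref{close} and Lemma \ref{model}(3), the laws of
$(X_P(\xi))_{\xi\in\Xi}$ and $(X(\xi))_{\xi\in\Xi}$ are within $O(\eps^{1/5})$ of each
other in the bounded Lipschitz metric. Let $\Xi$ increase to $\mathbb Q$ and $\eps$
decrease to $0$, sufficiently slowly with $N$. This proves (iii), and (ii) for full $X$.

Finally, let $X$ be any admissible process, with spectral density $f$. For $0<\delta<1$
put $w=\int_0^1(1-(1-\delta)f)$. Let $X_\delta$ equal $X$ with probability $1-\delta$, and
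$\sqrt{w/\delta}\,e(\varphi+\tau\xi)$ otherwise. Here $\varphi$ is uniform, and $\tau$ is
independent with density $(1-(1-\delta)f)/w$. Then $X_\delta$ is full and admissible, and
$X_\delta\to X$ in law as $\delta\to0$. A diagonal argument completes the proof. \qed

\section{Applications of Theorem \ref{thm1}}

Throughout this section $\varphi$ and $\varphi'$ are uniform on $\T$, and independent of
each other and of everything else.

\medskip
\noindent{\bf Proof of Corollary \ref{cor1}.}
With probability $4\,d\sigma(t)$ choose $t$, take $\tau$ uniform on $[0,1-t]$, and put
\[
X(\xi)=\frac{e(\varphi+\tau\xi)+e(\varphi'+(\tau+t)\xi)}{\sqrt2}.
\]
This part has spectral density $f_0\le4\int d\sigma(t)/(1-t)\le1$, and $\int_0^1f_0$
equals its total probability. With the remaining probability $(1-f_0(\tau))\,d\tau$, put
$X(\xi)=e(\varphi+\tau\xi)$. Then $X$ is full and admissible, $|X|\le\sqrt2$ on $\R$, and
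\[
\E|X(\xi)|^2|X(0)|^2=1+2\int\cos(2\pi t\xi)\,d\sigma(t).
\]
Apply Theorem \ref{thm1}(iii) with the disc of radius $\sqrt2$. By boundedness, for each
real $\xi$ the quantity above is the limit of
\[
\E|X_{P_N}(\xi)|^2|X_{P_N}(0)|^2
=1+\frac2{N^2}\sum_{k=1}^{N-1}a_k^2\cos(2\pi k\xi/N).
\]
The functions $\cos2\pi t\xi$ span a dense subspace of $C[0,1]$ and include the constant
$1$, so the result follows. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{cor2}.}
Apply Theorem \ref{thm1}(iii) with $\Omega$ a vertical strip, and drop the constant term.
This shows that the first minimum, and hence the second, is at most
$(\kappa+o(1))\sqrt{N/2}$.

Conversely, write a minimizer of the second problem as $\re Q(e^{it})$, with
$Q=\sum_{n=1}^Ne^{i\varphi_n}z^n$. Conjugate its coefficients with probability $1/2$. By
Lemma \ref{nec}, every subsequence of the $X_Q$ has a further subsequence with an
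admissible limit $X$. The variables $\re X_Q(0)$ are uniformly bounded, and their mean
square tends to $1/2$. By \eqref{orth}, $\E|X(0)|^2=2\,\E(\re X(0))^2=1$. So $X$ is full,
and the minimum is at least $(\kappa-o(1))\sqrt{N/2}$.

The bound $\kappa\ge\sqrt{4/3}$ is that of \cite{E}. It follows by integrating the
Bernstein-Szeg\H{o} inequality $S^2+(S'/N)^2\le\max S^2$, where $S$ is the trigonometric
polynomial in question.

For the upper bound, note that $\max_u|\cos u-\frac16\cos3u|=\sqrt3/2$. With probability
$3/11$, take $\tau$ uniform on $[0,\frac13]$ and
\[
X(\xi)=\frac{2M}{\sqrt3}
\Bigl(e(\varphi+\tau\xi)-\frac16\,e(3\varphi+3\tau\xi)\Bigr).
\]
With probability $8/11$, take $\tau$ uniform on $[\frac13,1]$ and
$X(\xi)=Me(\varphi+\tau\xi)$. Then $|\re X(0)|\le M$. The spectral density on $[0,1]$ is
the constant $M^2(\frac{12}{11}+\frac1{99})=\frac{109}{99}M^2$. So $X$ is full and
admissible for $M^2=99/109$, and $\kappa\le\sqrt{198/109}$. \qed

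\medskip
\noindent{\bf Proof of Corollary \ref{cor3}.}
Fix one of the random polynomials $Q$, of length $J$. Dividing by the largest modulus of a
coefficient does not change its zeros, so we may assume that its coefficients have modulus
at most $1$. With $\tau$ independent and uniform on $[0,1/J]$, the process
$e(\varphi+\tau\xi)X_Q(\xi)$ is admissible and has the same zeros as $X_Q$. By Hurwitz's
theorem, the zeros depend continuously on an entire function that is not identically zero.
Theorem \ref{thm1}(ii) therefore gives Littlewood polynomials whose local zero processes
converge to that of $Q$. A diagonal argument proves the first statement.

For the two examples, take characteristic polynomials of Haar unitary matrices, and
polynomials with independent uniform zeros on the unit circle. \qed

\section{Concluding remark}

Theorem \ref{thm1} comes with no rate of convergence, and it describes the autocorrelation
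coefficients only collectively. In particular, it does not decide whether some Littlewood
polynomials satisfy $\max_{k\ne0}|a_k|=O(N^{1/2-c})$ for a fixed $c>0$. The value of
$\kappa$ is now an extremal problem for stationary processes with no arithmetic
constraint. We do not know its solution.

\begin{thebibliography}{99}

\bibitem{ACDES} J.-P. Allouche, S. Choi, A. Denise, T. Erd\'elyi and B. Saffari,
\emph{Bounds on autocorrelation coefficients of Rudin-Shapiro polynomials},
Anal. Math. 45 (2019).

\bibitem{BBMST} P. Balister, B. Bollob\'as, R. Morris, J. Sahasrabudhe and M. Tiba,
\emph{Flat Littlewood polynomials exist}, Ann. of Math. 192 (2020).

\bibitem{BB} E. Bombieri and J. Bourgain, \emph{On Kahane's ultraflat polynomials},
J. Eur. Math. Soc. 11 (2009).

\bibitem{E} T. Erd\'elyi, \emph{On the flatness of conjugate reciprocal unimodular
polynomials}, J. Math. Anal. Appl. 432 (2015).

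\bibitem{Er} P. Erd\H{o}s, \emph{An inequality for the maximum of trigonometric
polynomials}, Ann. Polon. Math. 12 (1962).

\bibitem{Ka} J.-P. Kahane, \emph{Sur les polyn\^omes \`a coefficients unimodulaires},
Bull. London Math. Soc. 12 (1980).

\bibitem{KL} D. J. Katz and C. M. van der Linden, \emph{Peak sidelobe level and peak
crosscorrelation of Golay-Rudin-Shapiro sequences}, arXiv:2108.07318.

\bibitem{KLM} O. Klurman, Y. Lamzouri and M. Munsch, \emph{$L_q$ norms and Mahler measure
of Fekete polynomials}, preprint, 2023.

\bibitem{LM} S. Lovett and R. Meka, \emph{Constructive discrepancy minimization by walking
on the edges}, SIAM J. Comput. 44 (2015).

\bibitem{O1} OpenAI, \emph{Asymptotically minimal maxima of real Littlewood polynomials},
preprint, 23 September 2026, \texttt{github.com/openai/math}.

\bibitem{O2} OpenAI, \emph{Ultraflat real Littlewood polynomials}, preprint,
5 October 2026, \texttt{github.com/openai/math}.

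\bibitem{PS} N. Pippenger and J. Spencer, \emph{Asymptotic behavior of the chromatic index
for hypergraphs}, J. Combin. Theory Ser. A 51 (1989).

\bibitem{Ro} B. Rodgers, \emph{On the distribution of Rudin-Shapiro polynomials and
lacunary walks on $SU(2)$}, Adv. Math. 320 (2017).

\bibitem{Ru} W. Rudin, \emph{Some theorems on Fourier coefficients},
Proc. Amer. Math. Soc. 10 (1959).

\bibitem{SZ} R. Salem and A. Zygmund, \emph{Some properties of trigonometric series whose
terms have random signs}, Acta Math. 91 (1954).

\bibitem{Sha} H. S. Shapiro, \emph{Extremal problems for polynomials and power series},
Master's thesis, MIT, 1951.

\bibitem{Sp} J. Spencer, \emph{Six standard deviations suffice},
Trans. Amer. Math. Soc. 289 (1985).

\end{thebibliography}

\end{document}
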